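\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\SL}{{\sf SL}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\boldu}{{\mathbf u}}

\title{Tensor products of modular irreducibles \\ for $\SL_2$ via a cyclic vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Doty and Henke which decomposes
the tensor product of two simple $\SL_2$-modules, in characteristic $p$,
into twisted tensor products of tilting modules with simple socle and
head. The Casimir element provides the summands, and a cyclic vector
determines their heads. No structural information about tilting modules
is needed, and all primes are treated alike.
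\end{abstract}

\section*{Introduction}

We consider the tensor product of two simple modules for $G=\SL_2(k)$,
where $k$ is algebraically closed of characteristic $p>0$. Doty and
Henke \cite[Theorem 2.1]{DH} found its indecomposable summands. Each is a
twisted tensor product of tilting modules $T(u)$ with $u\le 2p-2$, and
each is self-dual with a simple socle and head of known highest weight.
Their result is restated in full as Theorem \ref{thm:main} below. Our
purpose is to simplify its proof.

The existing argument starts from the structure of the modules $T(u)$.
In \cite{DH} this is taken from work of Erdmann and Henke, or else from
the lifting of projective modules for the Frobenius kernel to $G$ and the
formula for their characters. It is then used to decompose products of
restricted simple modules (see also \cite[Lemma 4]{EH}). The passage to
the socle of a twisted product is brief in \cite{DH}. Bowman, Doty and
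Martin \cite[\S1.1]{BDM} carry it out by embedding the product in an
injective module for a higher Frobenius kernel. For the finite group
$\SL_2(\mathbb{F}_p)$, McDowell \cite[Theorem 3.7]{McD} decomposes the
restricted products without tilting theory, by an induction which uses
the projective modules of that group.

We work in the opposite order, finding the heads first and recognizing
the tilting modules last. The main point is Lemma \ref{lem:cyclic}. For
$a,b,c<p$, a single weight vector generates $L(a)\otimes L(b)$ over the
Lie algebra. Consequently there is, up to scalars, at most one Lie algebra
map $L(a)\otimes L(b)\to L(c)$, and it is a map of $G$-modules. This one
fact gives indecomposability and the simple head, for restricted and
twisted products at once. Projective and injective modules, tilting
characters, and the general theorems on linkage and good filtrations all
drop out. The structure of $T(u)$ becomes a corollary.

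Section \ref{sec:prelim} contains three lemmas, Section \ref{sec:main}
the theorem, and Section \ref{sec:ex} two examples. Beyond the basic
formalism of highest weight modules, the only result we assume is
Steinberg's tensor product theorem.

The individual devices have precedents, and our contribution is the way
they are combined. The sequence (\ref{eq:ses}) is in Glover
\cite[(5.1)]{Glover}. Splitting a module by the Casimir element is
standard, and the restricted products were decomposed over the Lie algebra
by Benkart and Osborn \cite{BO}. The cyclic vector is classical in
characteristic zero; see \cite{PRV}. The closest relatives of Lemma
\ref{lem:cyclic} known to us are the theorem of Brundan and Kleshchev
\cite[Theorem B]{BK} that certain tensor products have restricted socle,
and Gruber's study \cite[\S3]{Gruber} of maximal vectors for the Frobenius
kernel. Lemma \ref{lem:twist} is the familiar method of taking invariants
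in two stages, as in \cite{CPS} and \cite[\S2]{Donkin}.

\section{Preliminaries}\label{sec:prelim}

All $G$-modules are rational and finite-dimensional, and weights are
identified with integers. The simple, Weyl and dual Weyl modules of highest
weight $u\ge0$ are $L(u)$, $\Delta(u)$ and $\nabla(u)$. We realize
$\nabla(u)$ as the forms of degree $u$ in variables $x,y$ of weights
$1,-1$. The standard basis of $\g=\operatorname{Lie}G$ acts by
$$
e=x\partial_y,\qquad f=y\partial_x,\qquad h=x\partial_x-y\partial_y .
$$
For $0\le a\le p-1$ we have $L(a)=\nabla(a)$. Since $a!\ne0$ in $k$, this
module is spanned by the vectors $f^jx^a$, and also by the vectors
$e^jy^a$.

Write $V^F$ for the twist of $V$ by the Frobenius morphism $F$. As $F$ is
surjective with zero differential, $V^F$ has the same $G$-invariants as
$V$ and is annihilated by $\g$. Steinberg's theorem
\cite[II.3.17]{Jantzen} states that
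$$
L(c+pn)\cong L(c)\otimes L(n)^F\qquad (0\le c\le p-1,\ n\ge0).
$$

The contravariant dual ${}^\tau V$ is $V^*$ with the action
$(g\phi)(v)=\phi(g^{t}v)$. This exact duality commutes with tensor
products and Frobenius twists, fixes each $L(u)$, and exchanges
$\nabla(u)$ with $\Delta(u)$ \cite[II.2.12--13]{Jantzen}. \emph{Self-dual}
will mean $V\cong{}^\tau V$. By definition, $T(u)$ is the indecomposable
module of highest weight $u$ having both a $\nabla$-filtration and a
$\Delta$-filtration. It is unique up to isomorphism \cite{Ringel,Donkin},
and we need nothing else about it.

For $0\le u\le 2p-2$ put $\widetilde u=\min(u,\,2p-2-u)$. For
$0\le a,b\le p-1$ put, as in \cite{DH},
\begin{align*}
S(a,b)&=\{a+b,\ a+b-2,\ \dots,\ |a-b|\},\\
W(a,b)&=S(a,b)\setminus\{2p-2-u \mid u\in S(a,b),\ u\ge p\}.
\end{align*}
Thus $W(a,b)$ consists of the largest member of each fibre of the map
$u\mapsto\widetilde u$ on $S(a,b)$.

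The Casimir element $\Omega=(h+1)^2+4fe$ commutes with the action of $G$
on every module. (It is fixed by the substitution
$(e,h,f)\mapsto(e,\,h-2te,\,f+th-t^2e)$ and by its lower triangular
analogue, and these generate the adjoint action.) It multiplies $x^iy^j$
by $(i-j+1)^2+4(i+1)j=(i+j+1)^2$, so it acts on $\nabla(u)$ as the scalar
$(u+1)^2$. If $0\le s,u\le 2p-2$ have the same parity, then
\begin{equation}\label{eq:link}
(s+1)^2\equiv(u+1)^2 \pmod p \quad\Longleftrightarrow\quad
\widetilde s=\widetilde u .
\end{equation}
Indeed, replacing $u$ by $\widetilde u$ preserves both its parity and the
residue of $(u+1)^2$, so we may assume $s,u<p$. If $s\ne u$, then
$0<|s-u|<p$, while $s+u+2$ is even and lies strictly between $2$ and $2p$.
Hence $p$ does not divide $(s-u)(s+u+2)=(s+1)^2-(u+1)^2$.

Our first lemma produces the summands. It does not yet assert that they
are indecomposable.

\begin{lem}\label{lem:split}
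Let $0\le a,b\le p-1$. There is a decomposition
$L(a)\otimes L(b)=\bigoplus_{u\in W(a,b)}M_u$ in which
\begin{itemize}
\item[(a)] $M_u$ is self-dual, has highest weight $u$, and has a
$\nabla$-filtration;
\item[(b)] $\Hom_G(M_u,L(c))=0$ for $0\le c\le p-1$, $c\ne\widetilde u$.
\end{itemize}
\end{lem}

\begin{proof}
For $a,b\ge1$ consider the sequence
\begin{equation}\label{eq:ses}
0\to\nabla(a-1)\otimes\nabla(b-1)\to\nabla(a)\otimes\nabla(b)
\to\nabla(a+b)\to0 .
\end{equation}
The first map is multiplication by the invariant $x\otimes y-y\otimes x$
in the domain $k[x,y]\otimes k[x,y]$, so it is injective. The second is
multiplication of forms, which is surjective. Their composite is zero and
the dimensions add up, so the sequence is exact. By iteration,
$V=L(a)\otimes L(b)$ has a filtration with sections $\nabla(s)$, one for
each $s\in S(a,b)$.

Let $M_u$ be the generalized eigenspace of $\Omega$ on $V$ for the
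eigenvalue $(u+1)^2$. Taking a generalized eigenspace is exact. So by
(\ref{eq:link}), $V$ is the direct sum of the $M_u$ with $u\in W(a,b)$,
and $M_u$ is filtered by the $\nabla(s)$ with $s\in S(a,b)$ and
$\widetilde s=\widetilde u$. The largest such $s$ is $u$. Transposition
fixes $h$ and $fe$, so $\Omega$ acts on ${}^\tau V$ by the transpose of
its action on $V$. An isomorphism $V\cong{}^\tau V$ therefore restricts to
$M_u\cong{}^\tau M_u$. This proves (a).

If $L(c)$ is a quotient of $M_u$ with $c<p$, then $c\equiv u\pmod 2$ by
weights, and $(c+1)^2\equiv(u+1)^2\pmod p$ by the action of $\Omega$. Now
(\ref{eq:link}) gives $c=\widetilde u$, which is (b).
\end{proof}

The next lemma replaces the structure theory of the $T(u)$.

\begin{lem}\label{lem:cyclic}
Let $0\le a,b,c\le p-1$, and let $M$ be a direct summand of the $G$-module
$L(a)\otimes L(b)$. Then $\Hom_\g(M,L(c))=\Hom_G(M,L(c))$, and this space
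has dimension at most one.
\end{lem}

\begin{proof}
We may assume $M=L(a)\otimes L(b)$. Let $N$ be the $\g$-submodule
generated by $v=x^a\otimes y^b$. Since $e^jv=x^a\otimes e^jy^b$, it
contains $x^a\otimes L(b)$. If it contains $z\otimes L(b)$, then it
contains $fz\otimes L(b)$, because
$fz\otimes w=f(z\otimes w)-z\otimes fw$. Hence $N=M$.

It follows that $\phi\mapsto\phi(v)$ embeds $H=\Hom_\g(M,L(c))$ in $L(c)$.
Now $H$ is a $G$-submodule of $\Hom_k(M,L(c))$, and the embedding adds
$a-b$ to weights. If $\mu$ is a weight of $H$, so is $-\mu$. Then both
$a-b+\mu$ and $a-b-\mu$ lie in $[-c,c]$, whence $|\mu|\le c<p$. But $p$
divides $\mu$, since $h$ annihilates $H$. So $\mu=0$, and $H$ embeds in
the $(a-b)$-weight space of $L(c)$, which has dimension at most one.
Finally, $G$ has no nontrivial characters, so it acts trivially on $H$.
\end{proof}

This allows us to compute homomorphisms one $p$-adic digit at a time.

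\begin{lem}\label{lem:twist}
Let $M$ and $c$ be as in Lemma \ref{lem:cyclic}. For any $G$-module $N$
and any $n\ge0$,
$$
\Hom_G(M\otimes N^F,L(c+pn))\cong\Hom_G(M,L(c))\otimes\Hom_G(N,L(n)).
$$
\end{lem}

\begin{proof}
By Steinberg's theorem, the left side is the space of $G$-invariants in
$\Hom_k(M,L(c))\otimes\Hom_k(N,L(n))^F$. These lie among the
$\g$-invariants, which by Lemma \ref{lem:cyclic} form the submodule
$$
\Hom_G(M,L(c))\otimes\Hom_k(N,L(n))^F .
$$
Here $G$ acts trivially on the first factor, and its invariants in the
second are $\Hom_G(N,L(n))$.
\end{proof}

\section{The summands of $L(r)\otimes L(r')$}\label{sec:main}

Let $\delta_i(n)\in\{0,\dots,p-1\}$ denote the coefficient of $p^i$ in the
$p$-adic expansion of $n\ge0$.

\begin{thm}[Doty--Henke]\label{thm:main}
Let $r,r'\ge0$, and choose $m\ge0$ with $r,r'<p^{m+1}$. Then
$$
L(r)\otimes L(r')\cong\bigoplus_{\boldu}J(\boldu),\qquad
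J(\boldu)=\bigotimes_{i=0}^m T(u_i)^{F^i},
$$
where $\boldu=(u_0,\dots,u_m)$ runs over
$\prod_{i=0}^m W(\delta_i(r),\delta_i(r'))$. Every $J(\boldu)$ is
indecomposable and contravariantly self-dual. Its socle and its head are
both isomorphic to the simple module
$L(\sum_{i=0}^m\widetilde{u_i}\,p^i)$.
\end{thm}

\begin{proof}
Steinberg's theorem gives
$$
L(r)\otimes L(r')\cong
\bigotimes_{i=0}^m\bigl(L(\delta_i(r))\otimes L(\delta_i(r'))\bigr)^{F^i}.
$$
Decompose each factor by Lemma \ref{lem:split} and expand. We obtain one
summand $J=\bigotimes_i M_{u_i}^{F^i}$ for each $\boldu$, where $M_{u_i}$
is taken in the $i$th factor. This module $J$ is nonzero and self-dual,
because the $M_{u_i}$ are.

Let $n\ge0$ and $n'=\lfloor n/p^{m+1}\rfloor$. Applying Lemma
\ref{lem:twist} $m+1$ times, we find
$$
\Hom_G(J,L(n))\cong
\Bigl(\bigotimes_{i=0}^m\Hom_G\bigl(M_{u_i},L(\delta_i(n))\bigr)\Bigr)
\otimes\Hom_G(k,L(n')).
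$$
By Lemma \ref{lem:cyclic} this space has dimension at most one. By Lemma
\ref{lem:split}(b) it vanishes unless $n'=0$ and
$\delta_i(n)=\widetilde{u_i}$ for all $i\le m$. Since $J$ has a nonzero
head, that head is exactly $L(\sum_i\widetilde{u_i}\,p^i)$. Hence $J$ is
indecomposable, and by self-duality its socle is isomorphic to its head.

The case $m=0$ shows that every $M_u$ in Lemma \ref{lem:split} is
indecomposable. It has highest weight $u$ and a $\nabla$-filtration, and
being self-dual it also has a $\Delta$-filtration. Thus $M_u\cong T(u)$,
and $J\cong J(\boldu)$.
\end{proof}

We can now deduce the description \cite[Lemma 1.1(b)]{DH} with which the
original proof begins.

\begin{cor}
For $p\le u\le 2p-2$ there is a non-split exact sequence
$0\to\nabla(\widetilde u)\to T(u)\to\nabla(u)\to0$, and $T(u)$ is
uniserial with composition factors $L(\widetilde u)$, $L(u)$,
$L(\widetilde u)$, in that order.
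\end{cor}

\begin{proof}
Take $a=p-1$ and $b=u-p+1$, so that $a+b=u$ and $a-b=\widetilde u$. The
filtration of $M_u\cong T(u)$ in Lemma \ref{lem:split} is the required
sequence, and it does not split since $T(u)$ is indecomposable. The
quotient $\nabla(u)$ has $L(u)$ as a composition factor, and also the head
$L(\widetilde u)$ of $T(u)$. Their dimensions $2(u-p+1)$ and $2p-1-u$ add
up to $u+1=\dim\nabla(u)$. So $T(u)$ has length three. Its head and socle
are both $L(\widetilde u)$, so it is uniserial as stated.
\end{proof}

\section{Examples: $p=2$ and $p=5$}\label{sec:ex}

Let $p=2$. Then $\widetilde u$ is the residue of $u$ modulo $2$, so
$W(a,b)=\{a+b\}$ and the first step splits nothing off. Lemmas
\ref{lem:cyclic} and \ref{lem:twist} show that $L(r)\otimes L(r')$ has a
simple head. Its highest weight is found by adding $r$ and $r'$ in base
$2$ without carrying. For instance, $L(7)\otimes L(3)$ has head $L(4)$.

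Let $p=5$. On the sections $\nabla(6)$, $\nabla(4)$, $\nabla(2)$,
$\nabla(0)$ of $L(3)\otimes L(3)$, the Casimir element takes the values
$4,0,4,1$. Hence $W(3,3)=\{6,4,0\}$. On both sections $\nabla(5)$,
$\nabla(3)$ of $L(4)\otimes L(1)$ it takes the value $1$, so
$W(4,1)=\{5\}$. As $23=3+4\cdot5$ and $8=3+1\cdot5$, we obtain
$$
L(23)\otimes L(8)\cong
\bigl(T(6)\otimes T(5)^F\bigr)\oplus\bigl(T(4)\otimes T(5)^F\bigr)
\oplus T(5)^F .
$$
The three summands have dimensions $100$, $50$, $10$ and heads $L(17)$,
$L(19)$, $L(15)$.

\end{document}
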